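\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rs}{\mathring{R}}
\newcommand{\Wh}{\widehat{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title[Harmonic curvature and the operator of the second kind]{Manifolds with harmonic curvature and curvature operator of the second kind bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Li conjectured that a closed $n$-manifold whose curvature operator of the second kind is $(n+\frac{n-2}n)$-positive is diffeomorphic to a spherical space form. We prove this in every dimension $n\ge4$ for metrics with harmonic curvature, in particular for Einstein metrics, and show that the metric itself has constant curvature. If the operator is only $(n+\frac{n-2}n)$-nonnegative, the further possibilities are flat manifolds, quotients of $S^{n-1}\times\mathbb R$, and $CP^2$. The constant is therefore optimal for harmonic curvature. For Einstein manifolds of dimension $n\ge5$ we also show that $\frac{5n-6}4$-nonnegativity implies constant curvature. The range previously known for this conclusion was about $n/4$.
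\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^n,g)$ has \emph{harmonic curvature} if its curvature tensor is divergence free. Einstein manifolds and their products are examples. A basic problem is to find the weakest positivity condition that forces such a metric to have constant curvature. For the usual curvature operator this goes back to Tachibana \cite{Ta}; see \cite{Br, PW, LP} for later work.

The curvature tensor also acts on traceless symmetric $2$-tensors. This action $\Rs$ is the \emph{curvature operator of the second kind}. Let $\mu_1\le\dots\le\mu_N$ be its eigenvalues, where $N=\frac{(n-1)(n+2)}2$. For a real number $1\le k<N$, we call $\Rs$ \emph{$k$-nonnegative} if
$$\mu_1+\dots+\mu_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\mu_{\lfloor k\rfloor+1}\ge0,$$
and \emph{$k$-positive} if the inequality is strict. The condition becomes weaker as $k$ grows.

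Nishikawa \cite{Ni} conjectured that closed manifolds with $\Rs>0$ are diffeomorphic to spherical space forms. Cao, Gursky and Tran \cite{CGT} proved this for $2$-positive $\Rs$. Li \cite{Li1} reached $k=3$, and Cheng and Wang \cite{CW2} recently reached $k=\frac{10}3$. The cylinder $S^{n-1}\times\mathbb R$ shows that $k$ cannot exceed
$$\ell_n=n+\frac{n-2}n,$$
and Li \cite{Li2} conjectured that $\ell_n$-positivity is enough.

The conjecture has been open even for Einstein metrics. Kashiwada \cite{Ka} showed that harmonic curvature and $\Rs>0$ imply constant curvature. For Einstein metrics, the hypothesis was weakened to $4$-positivity in \cite{CGT} and to $4\frac12$-positivity in \cite{Li2}. Dai and Fu \cite{DF} obtained constant curvature from $\max\{4,\lfloor\frac{n+2}4\rfloor\}$-nonnegativity. The later papers \cite{FL, CW1} treat more general conditions on partial sums of about the same length. In the larger range $k\le\frac{3n(n+2)}{2(n+4)}$, Nienhaus, Petersen and Wink \cite{NPW} proved that $k$-positive Einstein manifolds are rational homology spheres, but their theorem does not determine the metric or the diffeomorphism type.

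Our first result concerns Einstein metrics. All manifolds are connected.

\begin{theorem}\label{einstein}
Let $(M,g)$ be a complete Einstein manifold of dimension $n\ge5$. Suppose that $\Rs$ is $k$-nonnegative for
$$k=\max\Big\{n+\frac{n-2}n,\ \frac{5n-6}4\Big\}.$$
Then $(M,g)$ has constant nonnegative sectional curvature.
\end{theorem}

Next we determine the Ricci tensor of a metric with harmonic curvature.

\begin{theorem}\label{ricci}
Let $(M,g)$ be a closed manifold of dimension $n\ge4$ with harmonic curvature and $\ell_n$-nonnegative $\Rs$. Then either $g$ is Einstein, or the universal cover of $(M,g)$ is homothetic to the round cylinder $S^{n-1}\times\mathbb R$.
\end{theorem}

Together they give the following classification.

\begin{theorem}\label{main}
Let $(M,g)$ be a closed manifold of dimension $n\ge4$ with harmonic curvature and $\ell_n$-nonnegative $\Rs$. Then its universal cover is homothetic to $\mathbb R^n$, $S^n$, $S^{n-1}\times\mathbb R$ or, when $n=4$, to $CP^2$ with the Fubini--Study metric.
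\end{theorem}

\begin{corollary}\label{cor}
A closed manifold of dimension $n\ge4$ with harmonic curvature and $\ell_n$-positive $\Rs$ is isometric to a spherical space form.
\end{corollary}

\begin{remark}
The manifold $S^{n-1}\times S^1$ has harmonic curvature and is $k$-positive for every $k>\ell_n$. So Corollary \ref{cor} is optimal in every dimension. We do not prove Li's conjecture for arbitrary metrics. We also do not claim that the constant in Theorem \ref{einstein} is optimal; see Remark \ref{limit}.
\end{remark}

The strategy resembles that of Zhang's work \cite{Zh} on Einstein four-manifolds with an upper sectional curvature bound. An Einstein metric moves only by scaling under the Ricci flow. Hence any scale invariant curvature hypothesis persists along the flow, whether or not the flow preserves it in general. It then suffices to show that the hypothesis forces some other pinching quantity to improve strictly, since a self-similar solution cannot improve. Zhang applies this to the least sectional curvature. He estimates the surplus $I$ in its reaction term in Berger's basis, separating the sectional curvatures from the components $R_{1234}$, $R_{1342}$, $R_{1423}$.

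Our Bochner argument can be read as a similar scheme for $|W|/\scal$, where $W$ is the Weyl tensor, and uses a basis adapted to each eigentensor of $\Rs$. As in \cite{NPW, DF}, we write the surplus as a weighted sum of the eigenvalues $\mu_\alpha$. The new point is that there are two such expansions with nonnegative weights. The weights of the first do not involve the sectional components, and those of the second are small on the components with four distinct indices. A suitable average has a much smaller maximum than either. For Theorem \ref{ricci} we construct weights which are exact on the cylinder, using the fact that the Codazzi tensor in question is the Ricci tensor itself.

Section 2 collects the algebraic facts and proves the key estimate, Lemma \ref{key}. Theorem \ref{einstein} is proved in Section 3. Section 4 proves a second key estimate, Lemma \ref{codazzi}, and Theorem \ref{ricci}. Theorem \ref{main} and its corollary follow in Section 5.

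\section{Preliminaries}

Let $R$ be an algebraic curvature tensor on $\mathbb R^n$, $n\ge4$, with sectional curvatures $K_{ij}=R_{ijij}$. Put $\rho=\frac{\scal}{n(n-1)}$. On the space $S^2_0$ of traceless symmetric matrices,
$$\Rs(h,h)=-\sum R_{ikjl}h_{ij}h_{kl},\qquad \tr\Rs=N\rho .$$
For $E_{ij}=\frac1{\sqrt2}(e_i\otimes e_j+e_j\otimes e_i)$ with $i\ne j$, and for $h=\operatorname{diag}(h_1,\dots,h_n)\in S^2_0$, we have
\begin{equation}\label{values}
\Rs(E_{ij},E_{ij})=K_{ij},\qquad \Rs(h,h)=-2\sum_{i<j}K_{ij}h_ih_j .
\end{equation}

The following is a form of the weight principle of \cite{NPW}.

\begin{proposition}\label{weight}
Let $\Rs$ be $k$-nonnegative, and put $\sigma=\mu_{\lfloor k\rfloor+1}$.

(1). We have $\sigma\ge0$, and $\sigma=0$ implies $\Rs\ge0$. Also $\rho>0$ unless $R=0$.

(2). If $\phi_1,\dots,\phi_m\in S^2_0$ are orthonormal and $0\le w_\alpha\le\Omega$, then
$$\sum w_\alpha\Rs(\phi_\alpha,\phi_\alpha)\ge\sigma\Big(\sum w_\alpha-k\Omega\Big).$$
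\end{proposition}

\begin{proof}
Let $Y$ be the positive part of the operator $\sigma-\Rs$. Then $\Rs\ge\sigma-Y$, and $k$-nonnegativity says that $\tr Y\le k\sigma$. This gives (2) and the first two assertions of (1). It also gives $N\rho\ge(N-k)\sigma\ge0$. If $\rho=0$, then $\sigma=0$, so $\Rs$ is nonnegative and traceless. Hence $\Rs=0$, and $R=0$ by \eqref{values}.
\end{proof}

For the rest of this section $R$ is Einstein, with Weyl part $W$. Define a self-adjoint operator $L$ on $n\times n$ matrices by $(Lt)_{ij}=\sum W_{ikjl}t_{kl}$. It preserves the symmetric and the skew matrices, and it kills the identity. Let $X$ be its restriction to $S^2_0$, so that
$$\Rs=\rho-X,\qquad \tr X=0 .$$
By the first Bianchi identity, the restriction of $L$ to $\Lambda^2$ is the Weyl operator $(\Wh\omega)_{ij}=\frac12\sum W_{ijkl}\omega_{kl}$. Put $\nu=\tr\Wh^2=\frac14|W|^2$. Since $\tr L^2=|W|^2$, we have $\tr X^2=3\nu$. Define
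\begin{equation}\label{defI}
P=3\tr\Wh^3+\tr X^3,\qquad I=2(n-1)\rho\,\nu-P .
\end{equation}

For $h\in S^2_0$ let $D_h\omega=h\omega+\omega h$ act on $\Lambda^2$. Using Hilbert--Schmidt norms, set
$$G_0(h)=\|D_h\Wh-\Wh D_h\|^2,\qquad G_1(h)=\|D_h\Wh\|^2+|Xh|^2 .$$
Let $\{\phi_\alpha\}$ be an orthonormal basis of $S^2_0$ with $X\phi_\alpha=x_\alpha\phi_\alpha$.

\begin{lemma}\label{sums}
We have
\begin{gather*}
\sum x_\alpha G_0(\phi_\alpha)=\sum x_\alpha G_1(\phi_\alpha)=P,\\
\sum G_0(\phi_\alpha)=2(n-1)\nu,\qquad \sum G_1(\phi_\alpha)=\Big(n+3-\frac4n\Big)\nu .
\end{gather*}
\end{lemma}

\begin{proof}
Write $C_h(t)=hth$. Then $D_h^2\omega=h^2\omega+\omega h^2+2C_h\omega$ and $\|D_h\Wh\|^2=\tr(D_h^2\Wh^2)$. In a basis diagonalizing $h$,
$$\tr(D_h\Wh D_h\Wh)=\frac14\sum W_{ijkl}^2(h_i+h_j)(h_k+h_l)=\sum W_{ijkl}^2h_ih_k=\tr(C_hL^2).$$
Hence $G_0(h)=2\|D_h\Wh\|^2-2\tr(C_hL^2)$.

The kernels of the identity of $S^2_0$ and of $X$ are
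\begin{align*}
\sum(\phi_\alpha)_{ij}(\phi_\alpha)_{kl}&=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac1n\delta_{ij}\delta_{kl},\\
\sum x_\alpha(\phi_\alpha)_{ij}(\phi_\alpha)_{kl}&=\tfrac12(W_{ikjl}+W_{iljk}).
\end{align*}
The first formula shows that $\sum\phi_\alpha^2=\frac Nn$, and that $\sum C_{\phi_\alpha}$ equals $-\frac12-\frac1n$ on $\Lambda^2$ and $\frac12-\frac1n$ on $S^2_0$. Therefore
$$\sum\|D_{\phi_\alpha}\Wh\|^2=\Big(n-\frac4n\Big)\nu,\qquad \sum\tr(C_{\phi_\alpha}L^2)=\Big(1-\frac4n\Big)\nu .$$
The second formula shows that $\sum x_\alpha\phi_\alpha^2=0$, and that $\sum x_\alpha C_{\phi_\alpha}$ equals $\frac32\Wh$ on $\Lambda^2$ and $-\frac12X$ on $S^2_0$. Therefore
$$\sum x_\alpha\|D_{\phi_\alpha}\Wh\|^2=3\tr\Wh^3,\qquad \sum x_\alpha\tr(C_{\phi_\alpha}L^2)=\frac32\tr\Wh^3-\frac12\tr X^3 .$$
Finally $\sum|X\phi_\alpha|^2=3\nu$ and $\sum x_\alpha|X\phi_\alpha|^2=\tr X^3$. The four identities follow.
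\end{proof}

The next lemma will control the sectional components of $W$. Put
$$c_4=2,\qquad c_5=\frac{15}7,\qquad c_n=3-\frac{15}{4n}\quad(n\ge6).$$

\begin{lemma}\label{matrix}
Let $A=(A_{ij})$ be a symmetric $n\times n$ matrix with zero diagonal and zero row sums. Let $h\in\mathbb R^n$ satisfy $\sum h_i=0$, $|h|=1$ and $Ah=xh$. Then
$$\Phi:=\sum_{i<j}A_{ij}^2(h_i+h_j)^2+x^2\le c_n\sum_{i<j}A_{ij}^2 .$$
\end{lemma}

\begin{proof}
Normalize $\sum_{i<j}A_{ij}^2=1$, and put $\pi_i=\sum_jA_{ij}^2$, so that $\sum\pi_i=2$. For fixed $i$, consider the vectors $v,\eta\in\mathbb R^{n-1}$ with entries $v_j=A_{ij}$ and $\eta_j=h_j+\frac{h_i}{n-1}$, $j\ne i$. Both have zero sum. Also $|\eta|^2=1-\frac n{n-1}h_i^2$ and $\langle v,\eta\rangle=xh_i$. Thus
\begin{equation}\label{row}
x^2h_i^2\le\pi_i\Big(1-\frac n{n-1}h_i^2\Big).
\end{equation}

{\bf Case 1: $n\ge6$.}
We use the inequality of Okumura and Santos \cite{Sa}: vectors $v,\eta\in\mathbb R^m$ with zero sum satisfy
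$$\Big|\sum v_j^2\eta_j\Big|\le\frac{m-2}{\sqrt{m(m-1)}}\,|v|^2|\eta| .$$
We have $\Phi=\sum_i\Phi_i$, where
$$\Phi_i=\sum_jA_{ij}^2(h_i^2+h_ih_j)+x^2h_i^2=\frac{n-2}{n-1}\pi_ih_i^2+h_i\sum_jv_j^2\eta_j+x^2h_i^2 .$$
Write $|h_i|=\sqrt{\frac{n-1}n}\cos\varphi$ and $|\eta|=\sin\varphi$. With \eqref{row} we get
\begin{align*}
\Phi_i&\le\pi_i\Big(1-\frac2n\cos^2\varphi+\frac{n-3}{\sqrt{n(n-2)}}\cos\varphi\sin\varphi\Big)\\
&\le\pi_i\Big(1-\frac1n+\frac12\sqrt{\Big(1-\frac2n\Big)^2+\frac1{n(n-2)}}\ \Big).
\end{align*}
Summing over $i$ gives $\Phi\le3-\frac4n+\frac1{2(n-2)^2}\le c_n$.

{\bf Case 2: $n=5$.}
The zero row sums give $A_{12}=A_{34}+A_{35}+A_{45}$, and then
$$A_{13}+A_{23}=A_{45}-A_{12},\quad A_{14}+A_{24}=A_{35}-A_{12},\quad A_{15}+A_{25}=A_{34}-A_{12}.$$
Squaring and adding these three equations, we find
$$\pi_1+\pi_2-2A_{12}^2+2(A^2)_{12}=1-\pi_1-\pi_2+2A_{12}^2 .$$
By symmetry, $(A^2)_{ij}=2A_{ij}^2+\frac12-\pi_i-\pi_j$ for all $i\ne j$. Put $U=\sum\pi_ih_i^2$ and $H=\sum_{i\ne j}A_{ij}^2h_ih_j$. Then $x^2=\langle A^2h,h\rangle=3U+2H-\frac12$, so
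\begin{equation}\label{five}
\Phi=U+H+x^2=\frac14+\frac32x^2-\frac12U .
\end{equation}

We claim that $\sum h_i^4\ge\frac7{30}$. At a minimum under the constraints $\sum h_i=0$ and $|h|=1$, all $h_i$ are roots of one cubic with no quadratic term. If they take two values, the multiplicities are $(2,3)$ or $(1,4)$, and $\sum h_i^4$ is $\frac7{30}$ or $\frac{13}{20}$. If they take three values, these values add up to zero. The multiplicities $(3,1,1)$ and $(2,2,1)$ then force one value to be $0$, and $\sum h_i^4$ is $\frac12$ or $\frac14$. This proves the claim.

Summing \eqref{row} gives $x^2\le2-\frac54U$. Multiplying \eqref{row} by $h_i^2$, summing, and using $\sum\pi_ih_i^4\ge\frac12U^2$, we get $\frac7{30}x^2\le U-\frac58U^2$. If $U\ge\frac7{15}$, the first bound and \eqref{five} give
$$\Phi\le\frac{13}4-\frac{19}8U\le\frac{257}{120}.$$
If $U\le\frac7{15}$, the second bound gives $\Phi\le\frac14+\frac{45}7(U-\frac58U^2)-\frac12U$. The right side increases on $[0,\frac7{15}]$ and equals $\frac{257}{120}$ at the endpoint. Since $\frac{257}{120}<\frac{15}7$, this case is done.

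{\bf Case 3: $n=4$.}
Here $A_{12}=A_{34}=z_1$, $A_{13}=A_{24}=z_2$ and $A_{14}=A_{23}=z_3$, with $\sum z_a=0$ and $\sum z_a^2=\frac12$. In particular $z_a^2\le\frac13$. The orthonormal vectors $\frac12(1,1,-1,-1)$, $\frac12(1,-1,1,-1)$, $\frac12(1,-1,-1,1)$ are eigenvectors of $A$ with eigenvalues $2z_a$. The coordinates of $h$ in this basis are $t_a=h_1+h_{a+1}$. Hence $\Phi=6\sum z_a^2t_a^2\le2$.
\end{proof}

We can now prove the key estimate of this section.

\begin{lemma}\label{key}
Let $R$ be an Einstein algebraic curvature tensor with $W\ne0$.

(1). If $n\ge5$ and $\Rs$ is $k$-nonnegative for $k=\max\{\ell_n,\frac{5n-6}4\}$, then $I>0$.

(2). If $n=4$ and $\Rs$ is $\ell_4$-nonnegative, then $I\ge0$.
\end{lemma}

\begin{proof}
Write $c=c_n$, and choose
$$\theta=\frac8{3(c+2)}\le\frac23,\qquad \gamma=\theta c=\frac23(4-3\theta)\ge\frac43,\qquad G=(1-\theta)G_0+\theta G_1 .$$
We first show that
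\begin{equation}\label{Gbound}
G(\phi_\alpha)\le\gamma\nu\qquad\text{for every }\alpha .
\end{equation}

Put $h=\phi_\alpha$ and $x=x_\alpha$, and choose an orthonormal basis in which $h$ is diagonal. For $p=\{i<j\}$ and $q=\{k<l\}$, write $d_p=h_i+h_j$ and $W_{pq}=W_{ijkl}$. Then $\nu=\sum_{p,q}W_{pq}^2$ and
$$G(h)=\sum_{p,q}f_{pq}W_{pq}^2+\theta x^2,\qquad f_{pq}=(4-3\theta)\Big(\frac{d_p-d_q}2\Big)^2+\theta\Big(\frac{d_p+d_q}2\Big)^2 .$$
We divide the pairs $(p,q)$ into three classes.

{\bf Class 1: $p\cap q=\emptyset$.}
Fix the union, say $p\cup q=\{1,2,3,4\}$. The components $z_1=W_{1234}$, $z_2=W_{1342}$, $z_3=W_{1423}$ each occur twice. They add up to zero, so $z_a^2\le\frac23\sum_b z_b^2$. Their coefficients are $(4-3\theta)t_a^2+\theta s^2$, where
$$s=\tfrac12(h_1+h_2+h_3+h_4),\qquad t_a=h_1+h_{a+1}-s .$$
Since $s^2+\sum t_a^2=h_1^2+\dots+h_4^2\le1$, we obtain
$$\sum_a\big((4-3\theta)t_a^2+\theta s^2\big)z_a^2\le\Big(\gamma\sum t_a^2+\theta s^2\Big)\sum z_a^2\le\gamma\sum z_a^2 .$$

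{\bf Class 2: $p=\{i,j\}$, $q=\{i,l\}$, $j\ne l$.}
Here $f_{pq}=(4-3\theta)t^2+\theta s^2$, where $t=\frac12(h_j-h_l)$ and $s=h_i+\frac12(h_j+h_l)$. Since $2t^2+\frac23s^2\le h_i^2+h_j^2+h_l^2\le1$, we have $f_{pq}\le\max\{\frac34\gamma,\frac32\theta\}\le\gamma$.

{\bf Class 3: $p=q$.}
The matrix $A_{ij}=W_{ijij}$ has zero diagonal and zero row sums. The diagonal entries of the equation $Xh=xh$ say that $\sum_jA_{ij}h_j=xh_i$. By Lemma \ref{matrix}, this class together with the term $\theta x^2$ contributes at most $\theta c\sum_{i<j}A_{ij}^2=\gamma\sum_pW_{pp}^2$.

Adding the three classes proves \eqref{Gbound}.

Now put $\delta=\frac{2(n-4)}{n(n+2)}$, so that $N\delta=n-5+\frac4n$, and let $w_\alpha=G(\phi_\alpha)+\theta\delta\nu$. By Lemma \ref{sums} and $\sum x_\alpha=0$, we have $\sum w_\alpha=2(n-1)\nu$ and $\sum x_\alpha w_\alpha=P$. Hence
\begin{equation}\label{expand}
I=\sum w_\alpha\Rs(\phi_\alpha,\phi_\alpha),\qquad \theta\delta\nu\le w_\alpha\le\Omega:=\theta(c+\delta)\nu .
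\end{equation}
Moreover $\sum w_\alpha=k_n\Omega$, where
$$k_n=\frac{3(n-1)(c+2)}{4(c+\delta)} .$$
For $n=4$ we get $k_4=\frac92=\ell_4$, so Proposition \ref{weight} gives (2).

Let $n\ge5$. We check that $k_n>k$. Since $\ell_n=\frac{(n-1)(n+2)}n$, the inequality $k_n>\ell_n$ is equivalent to
$$(n+8)c<6n-8+\frac{32}n .$$
For $n=5$ this reads $\frac{195}7<\frac{142}5$, which is true. For $n\ge6$ it reads $3n+\frac{62}n>\frac{113}4$. This holds at $n=6$, and the left side is increasing. Next, $\ell_5>\frac{19}4$. For $n\ge6$, the bound $\delta<\frac2n$ gives
$$k_n>\frac{15(n-1)(4n-3)}{4(12n-7)}>\frac{5n-6}4 .$$
Thus $k_n>k$.

If $\sigma>0$, Proposition \ref{weight} gives $I\ge\sigma(k_n-k)\Omega>0$. If $\sigma=0$, then $\Rs\ge0$ and $\rho>0$, so \eqref{expand} gives $I\ge\theta\delta\nu N\rho>0$.
\end{proof}

\section{Einstein manifolds with $k$-nonnegative operator of the second kind}

In a moving frame, the curvature evolves under the Ricci flow by $\partial_tR=\Delta R+Q(R)$, where
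$$Q(R)_{ijkl}=\sum_{a,b}\big(R_{ijab}R_{klab}+2R_{iakb}R_{jalb}-2R_{ialb}R_{jakb}\big);$$
see \cite{Ha, Br}. If $Ric=\lambda g$, then $\lambda=(n-1)\rho$ and the solution is $g(t)=(1-2\lambda t)g$. So $\Delta R+Q(R)=2\lambda R$. For Einstein tensors the Weyl part of $Q(R)$ is $Q(W)$, and hence
$$\Delta W+Q(W)=2\lambda W .$$
In the notation of Section 2,
$$\langle Q(W),W\rangle=8\tr\Wh^3+4\tr L^3=12\tr\Wh^3+4\tr X^3=4P .$$
Along the ODE $\frac d{dt}R=Q(R)$ we therefore have $\frac d{dt}\log(|W|/\scal)=-I/\nu$. So Lemma \ref{key}(1) says that the pinching $|W|/\scal$ improves strictly. On the self-similar solution, the evolution equation of this quantity becomes the identity
\begin{equation}\label{bochner}
\tfrac12\Delta|W|^2=|\nabla W|^2+4I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{einstein}]
By Proposition \ref{weight}, either $g$ is flat or $\lambda>0$. In the second case $M$ is compact by Myers' theorem. Suppose that $W$ does not vanish identically, and let $o$ be a maximum point of $|W|$. At $o$ the left side of \eqref{bochner} is nonpositive, while $I>0$ by Lemma \ref{key}(1). This is impossible. Hence $W\equiv0$, and $g$ has constant curvature.
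\end{proof}

\begin{remark}\label{limit}
For $n\ge5$, no argument based only on the sign of $I$ can reach $k=2(n-1)$. Take $\rho=1$ and $a=\frac{n-1}3$. Let $W$ be a self-dual Weyl tensor on $\mathbb R^4\subset\mathbb R^n$ with eigenvalues $(2a,-a,-a)$ on $\Lambda^2_+$. The nonzero eigenvalues of $X$ are $2a$ and $-a$, with multiplicities $3$ and $6$. Then $\Rs$ is $2(n-1)$-nonnegative, but $I=0$.
\end{remark}

\section{The Ricci tensor of manifolds with harmonic curvature}

In this section $R$ need not be Einstein. Choose an orthonormal basis of eigenvectors of $Ric$, with eigenvalues $r_1\le\dots\le r_n$. The key lemma is the following.

\begin{lemma}\label{codazzi}
Let $R$ be an algebraic curvature tensor on $\mathbb R^n$, $n\ge4$, with $\ell_n$-nonnegative $\Rs$. Then
$$\sum_{i<j}K_{ij}(r_i-r_j)^2\ge0 .$$
If equality holds, then either $R$ is Einstein or $0=r_1<r_2=\dots=r_n$.
\end{lemma}

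\begin{proof}
Assume that $R$ is not Einstein. Write $r_i=(n-1)\rho+th_i$, where $t>0$, $\sum h_i=0$ and $\sum h_i^2=1$. Let $h=\operatorname{diag}(h_1,\dots,h_n)$. By \eqref{values},
\begin{equation}\label{D}
D:=\sum_{i<j}K_{ij}(h_i-h_j)^2=\Rs(h,h)+\sum r_ih_i^2 .
\end{equation}
We must show that $D\ge0$. Put
$$\epsilon=\frac{n-2}{n^2},\qquad \beta=-h_1>0,\qquad \omega_i=h_i-h_1\ge0 .$$
Then $\sum\omega_i=n\beta$, $\sum\omega_i^2=1+n\beta^2$ and $\sum\omega_ih_i=1$. Also $\beta^2\le\frac{n-1}n$, with equality only if $h_2=\dots=h_n$.

Let $\chi_i\ge0$ be any numbers with $\sum\chi_i=1$, and set
$$w_{ij}=\chi_i+\chi_j+\epsilon(h_i-h_j)^2 .$$
Since $\sum\chi_ir_i=\sum_{i<j}(\chi_i+\chi_j)K_{ij}$, equation \eqref{D} gives
\begin{equation}\label{split}
(1+\epsilon)D=\Big[\Rs(h,h)+\sum_{i<j}w_{ij}K_{ij}\Big]+t\sum(h_i^2-\chi_i)\omega_i .
\end{equation}
The tensors $h$ and $E_{ij}$, $i<j$, are orthonormal. The total weight in the bracket is
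$$1+(n-1)+n\epsilon=\ell_n .$$
By Proposition \ref{weight}, the bracket is nonnegative provided that all $w_{ij}\le1$. So it suffices to find $\chi$ such that
$$\text{(a)}\ \ w_{ij}\le1\ \text{ for all } i<j,\qquad\qquad \text{(b)}\ \ \sum\chi_i\omega_i\le\sum h_i^2\omega_i .$$

Define
$$\tau=\max\Big\{\frac{1+n\beta^2}{n^2},\ \epsilon\omega_n^2\Big\}.$$
Since $(h_i-h_j)^2\le2$ and $\epsilon\le\frac18$, we have $\tau\le\frac14$. The numbers $\tau-\epsilon\omega_j^2$, $j\ge2$, are nonnegative, and their sum is
$$(n-1)\tau-(n-2)\frac{1+n\beta^2}{n^2}\ge\tau .$$
Hence there is $a\in(0,1]$ such that the numbers
$$\chi_1=1-\tau,\qquad \chi_j=a(\tau-\epsilon\omega_j^2)\quad(j\ge2)$$
add up to $1$. Then $w_{1j}\le1$, and $w_{ij}\le\tau+2\epsilon\le\frac12$ for $2\le i<j$. This proves (a).

For $j\ge2$ the sequence $\chi_j$ is nonincreasing and $\omega_j$ is nondecreasing. By Chebyshev's sum inequality,
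$$\sum\chi_j\omega_j\le\frac n{n-1}\tau\beta .$$
On the other hand, with $b=\frac1{n\beta}$,
$$\sum h_j^2\omega_j=b+\sum\omega_j(h_j-b)^2\ge b+\omega_n(h_n-b)^2 .$$
Therefore (b) follows from
\begin{equation}\label{goal}
\frac n{n-1}\tau\beta^2\le\frac1n+\beta\omega_n(h_n-b)^2 .
\end{equation}

{\bf Case 1: $\tau=\frac{1+n\beta^2}{n^2}$.}
Then $\tau\le\frac1n$ and $\frac n{n-1}\beta^2\le1$. So \eqref{goal} holds, and it is strict unless $\beta^2=\frac{n-1}n$.

{\bf Case 2: $\tau=\epsilon\omega_n^2$.}
Put $v=\beta\omega_n$. The left side of \eqref{goal} is $\frac{n-2}{n(n-1)}v^2$. If $v\le1$, this is less than $\frac1n$. If $v>1$, then
$$\beta(h_n-b)=v-\beta^2-\tfrac1n\ge v-1>0 .$$
As $v/\beta^2>1$, the right side of \eqref{goal} is at least $\frac1n+(v-1)^2$. By the Cauchy--Schwarz inequality,
$$\frac1n+(v-1)^2\ge\frac{v^2}{n+1}>\frac{n-2}{n(n-1)}v^2 .$$
So \eqref{goal} is strict in this case.

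We have proved (a) and (b), and hence $D\ge0$. If $D=0$, then \eqref{split} forces equality in (b), and so in \eqref{goal}. Thus $\beta^2=\frac{n-1}n$ and $h_2=\dots=h_n$. Then $D=\frac n{n-1}r_1$, which gives $r_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
Since the curvature is harmonic, $Ric$ is a Codazzi tensor and the scalar curvature is constant. Berger's formula for Codazzi tensors of constant trace (see \cite[Chapter 16]{Be}) reads
$$\tfrac12\Delta|Ric|^2=|\nabla Ric|^2+\sum_{i<j}K_{ij}(r_i-r_j)^2 .$$
By Lemma \ref{codazzi} and the maximum principle, $|Ric|$ is constant and both terms on the right vanish. In particular $Ric$ is parallel.

Suppose that $g$ is not Einstein. Then $r_1=0$ and $r_2=\dots=r_n=(n-2)\kappa$ for a constant $\kappa>0$. By de Rham's theorem, the universal cover is $\mathbb R\times F$, where $F$ is complete, simply connected and Einstein. The theorem now follows from Li's result on products \cite{Li3}, but the direct argument is short.

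Let $e_1$ be tangent to $\mathbb R$, and let $e_2,\dots,e_n$ be any orthonormal basis tangent to $F$. Let $h$ be as in Lemma \ref{codazzi}. Then $K_{1j}=0$, and \eqref{D} gives $\Rs(h,h)=-\frac{n-2}n\kappa$. Apply Proposition \ref{weight} with weight $1$ on $h,E_{12},\dots,E_{1n}$ and weight $\frac{n-2}n$ on $E_{23}$. The result is $K_{23}\ge\kappa$. So all sectional curvatures of $F$ are at least $\kappa$. Since $Ric_F=(n-2)\kappa$, they all equal $\kappa$, and $F$ is a round sphere.
\end{proof}

\section{Rigidity of manifolds with harmonic curvature}

We record the eigenvalues of $\Rs$ on three model spaces, with the standard normalizations and with multiplicities in brackets:
\begin{align*}
S^{n-1}\times\mathbb R&:\quad -\tfrac{n-2}n\ [1],\quad 0\ [n-1],\quad 1\ [N-n];\\
CP^2&:\quad -2\ [3],\quad 4\ [6];\\
S^2\times S^2&:\quad -1\ [1],\quad 0\ [4],\quad 1\ [4].
\end{align*}
The first two are $\ell_n$-nonnegative but not $\ell_n$-positive. The third is not $\ell_4$-nonnegative.

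\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{ricci} we may assume that $g$ is Einstein. If $n\ge5$, then $g$ has constant nonnegative curvature by Theorem \ref{einstein}.

Let $n=4$. By Proposition \ref{weight}, we may assume that the Einstein constant is positive. Lemma \ref{key}(2) gives $I\ge0$ wherever $W\ne0$, and $I=0$ elsewhere. Integrating \eqref{bochner}, we get $\nabla W=0$. So $g$ is locally symmetric, and its universal cover is homothetic to $S^4$, $CP^2$ or $S^2\times S^2$. The last space is excluded by the list above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Among the spaces in Theorem \ref{main}, only the round sphere has $\ell_n$-positive $\Rs$.
\end{proof}

\end{document}
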